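\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,enumitem,amsmath,amsthm,amssymb}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof of Surplus Division under Price-Accept-and-Choose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{FKNR} show that the Price-Accept-and-Choose (PA\&C) mechanism
subgame-perfect implements the efficient alternatives and pays every player her
marginal contribution. We prove their theorem by one short backward induction:
whatever prices they face, the players who have yet to move respond as a single
chooser would. The same step yields existence, efficiency, full implementation
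and the equilibrium payoffs, with no separate treatment of two players. We also
shorten the proof that bidding for the order of play delivers the Shapley value.
\end{abstract}

\section{Introduction}

A group that can use money to settle a collective decision must determine both
what to do and who pays whom. The Price-Accept-and-Choose (PA\&C) mechanism of
\citet{FKNR} does so through a chain of offers. Each player quotes the next one a
price for every alternative, anyone may cancel the offers made before her turn,
and the last player decides. The main theorem of that paper (its Theorem~1) says
that the equilibrium alternatives are exactly the efficient ones, and that each
player earns what she adds to the coalition of her followers. We give a shorter,
self-contained proof.

As an illustration, suppose that Ana, Ben and Chloe, who move in this order, must
rent an office either downtown or in the suburbs. They value the downtown office
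at $6$, $1$ and $0$, and the suburban one at $0$, $2$ and $3$. Ana need not ask
how Ben will deal with Chloe. She only needs to know that together they can get
$5$ by refusing her offer, whereas downtown is worth $1$ to them. She therefore
offers a subsidy of $4$ for going downtown. Ben reasons in the same way and
passes $3$ on to Chloe. The three players together earn $7$, the last two earn
$5$, and the last one earns $3$. Taking differences gives the individual payoffs
$(2,2,3)$.

Our proof follows this calculation. The joint payoff of players $i,\dots,n$
depends on their play only through the alternative selected and whether the offer
made to $i$ survives. We call this pair their \emph{response}, and show that the
equilibrium responses to any offer are \emph{exactly} those that maximize their
joint payoff. Because only maximizers occur, a proposer can force the response
she wants by conceding any $\varepsilon>0$, which determines the payoffs. Because
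every maximizer occurs, some equilibrium gives her that response at
$\varepsilon=0$, which proves existence and full implementation.

After a review of related work, Section~\ref{sec:model} sets out the model.
Section~\ref{sec:PAC} proves the main theorem, Section~\ref{sec:TU} derives the
Shapley value, and Section~\ref{sec:conclusion} concludes.

\subsection{Literature Review}

PA\&C belongs to the theory of subgame-perfect implementation developed by
\citet{MR}, and modifies the Price-and-Choose (P\&C) mechanism of \citet{EN}, in
which offers cannot be refused. The idea of merging a player's followers is due to
the latter authors. To show that P\&C is efficient with many players, they replace
the followers by a fictitious player with the sum of their utilities and apply
their two-player result (Proposition~2 of the arXiv version). We adapt this idea
in two ways. The merged player also decides whether the offer survives, which
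accounts for rejections anywhere down the chain. The induction also carries the
converse statement that each of her optimal choices occurs in equilibrium.

To our knowledge, the only earlier proof for PA\&C is that of \citet{FKNR}. It
settles the two-player case in three claims and then inducts on the number of
players in four more, bounding the payoff of the first mover separately from the
others. We borrow their price vector, which subsidizes one alternative and taxes
the rest equally, but use none of their results. Section~\ref{sec:discussion}
compares the two arguments.

The bidding stage in Section~\ref{sec:TU} was adapted by \citet{FKNR} from
\citet{PW01}. The equilibrium bids, the small changes of bids that break ties, and
the summation over possible winners come from these two papers. Letting a bidder
secure an average payoff by offsetting the bids of the others is in the spirit of
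\citet{PW02}.

\section{The Model}\label{sec:model}

\paragraph{Primitives.}
The players $N=\{1,\dots,n\}$, $n\ge2$, must select one element of a finite set
$\mathcal A$ of $m\ge2$ alternatives. Player $i$ obtains $u_i(a)+t_i$ from
alternative $a$ and transfer $t_i$. The functions $u_i:\mathcal A\to\mathbb R$ are
arbitrary and commonly known among the players.

\paragraph{Efficiency.}
We refer to the coalition $\{i,\dots,n\}$ as \emph{group $i$}, and write
\[
U_i(a)=\sum_{j\ge i}u_j(a),\qquad V_i=\max_{a\in\mathcal A}U_i(a),\qquad V_{n+1}=0 .
\]
The efficient alternatives are the maximizers of $U_1$. They form the set
$\mathcal A^*$.

\paragraph{Marginal Contribution.}
The marginal contribution of player $i$ is $x_i^*=V_i-V_{i+1}$.

\paragraph{Subgame-Perfect Implementation.}
As in \citet{FKNR}, strategies are pure. A mechanism \emph{subgame-perfect
implements} $\mathcal A^*$ if, at every utility profile, the set of alternatives
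selected by its subgame-perfect equilibria (SPE) equals $\mathcal A^*$.

\section{Price, Accept and Choose}\label{sec:PAC}

\subsection{The Mechanism}

Let $P=\{p\in\mathbb R^{\mathcal A}:\sum_a p(a)=0\}$ be the set of balanced price
vectors. The players move once each, in the order $1,\dots,n$, and observe all
earlier moves.
\begin{enumerate}[label=\roman*)]
\item Each player $i<n$ picks $(c_i,p_i)\in C_i\times P$: an answer to the earlier
offers, and her own offer to player $i+1$.
\item Player $n$ picks $(c_n,a)\in C_n\times\mathcal A$: an answer, and the
alternative.
\end{enumerate}
Here $C_i=\{0,1\}$ for $i\ge2$, where $1$ means accept and $0$ means reject. Player
1 has nothing to accept, so we set $C_1=\{0\}$.

A rejection cancels all earlier offers. Thus $p_{i-1}$ is paid if and only if
$d_i:=c_ic_{i+1}\cdots c_n$ equals $1$. With the conventions $p_0=p_n=\mathbf 0$
and $d_{n+1}=1$, the payoffs are
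\[
y_i=u_i(a)-d_i\,p_{i-1}(a)+d_{i+1}\,p_i(a).
\]
Transfers within group $i$ cancel, so its joint payoff is
\begin{equation}\label{eq:group}
Y_i:=\sum_{j\ge i}y_j=U_i(a)-d_i\,p_{i-1}(a).
\end{equation}
We set $Y_{n+1}=0$.

\begin{definition}[Response]
The \emph{response} of group $i$ is the pair $(d_i,a)$. Given $p_{i-1}$, a response
is \emph{optimal} if it maximizes \eqref{eq:group} over the finite set
$C_i\times\mathcal A$.
\end{definition}

\subsection{Any Number of Players}

\begin{thm}[\citealp{FKNR}]\label{thm:main}
For every $n\ge2$:
\begin{enumerate}[label=\roman*)]
\item every SPE of the PA\&C mechanism gives each player $i$ the payoff $x_i^*$;
\item PA\&C subgame-perfect implements $\mathcal A^*$.
\end{enumerate}
\end{thm}

\begin{proof}
We show by backward induction on $i$ that two claims hold in every subgame that
starts with the move of player $i$.

\medskip
\noindent\textbf{Claim 1:} In every SPE, the response of group $i$ is optimal and
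$Y_{i+1}=V_{i+1}$.

\noindent\textbf{Claim 2:} Every optimal response of group $i$ occurs in some SPE.
In particular, an SPE exists.
\medskip

Player $n$ picks the response herself and receives $Y_n$, so both claims hold for
$i=n$. Let $i<n$, assume both claims for $i+1$, and let $M$ be the maximum of
\eqref{eq:group} in the subgame at hand. Whatever player $i$ does, group $i+1$ has
a response with $d_{i+1}=0$ that is worth $V_{i+1}$. By Claim~1 for $i+1$, any move
of player $i$ followed by equilibrium play therefore gives
\begin{equation}\label{eq:bound}
Y_i\le M\quad\text{and}\quad Y_{i+1}\ge V_{i+1},
\qquad\text{hence}\qquad y_i=Y_i-Y_{i+1}\le M-V_{i+1}.
\end{equation}

Take any optimal response $(\bar d,\bar a)$ of group $i$. For $\varepsilon\ge0$,
define $p^\varepsilon\in P$ by
\[
p^\varepsilon(\bar a)=U_{i+1}(\bar a)-V_{i+1}-\varepsilon\le0,
\qquad
p^\varepsilon(a)=-\frac{p^\varepsilon(\bar a)}{m-1}\ge0\quad\text{for }a\ne\bar a .
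\]
Facing $p^\varepsilon$, group $i+1$ gets $V_{i+1}+\varepsilon$ from the response
$(1,\bar a)$ and at most $V_{i+1}$ from any other. If player $i$ plays
$(\bar d,p^\varepsilon)$ and group $i+1$ responds with $(1,\bar a)$, then the
response of group $i$ is $(\bar d,\bar a)$, and $y_i=M-V_{i+1}-\varepsilon$.

When $\varepsilon>0$, the response $(1,\bar a)$ is the only optimal one, so by
Claim~1 for $i+1$ it follows this move in \emph{every} SPE. The equilibrium payoff
of player $i$ is thus at least $M-V_{i+1}-\varepsilon$ for all $\varepsilon>0$.
This forces equality throughout \eqref{eq:bound}, which is Claim~1.

When $\varepsilon=0$, the response $(1,\bar a)$ is still optimal, so by Claim~2 for
$i+1$ it occurs in \emph{some} SPE of the subgame after $(\bar d,p^0)$. Prescribe
that SPE after this move, and any SPE after each other move. Then $(\bar d,p^0)$
attains the bound \eqref{eq:bound} and is a best move for player $i$. This proves
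Claim~2 and completes the induction.

The optimal responses of group 1 are the pairs $(0,a)$ with $a\in\mathcal A^*$, so
the two claims for $i=1$ give part~ii). Along the path of any SPE, Claim~1 gives
$Y_1=V_1$ and $Y_{i+1}=V_{i+1}$ for all $i$. Hence $y_i=V_i-V_{i+1}=x_i^*$, which
is part~i).
\end{proof}

\subsection{Discussion}\label{sec:discussion}

The proof is now complete. We comment on two points where it departs from the
original argument, and on the timing of moves.

\paragraph{Subgames after an acceptance.}
\citet{FKNR} take the theorem itself as their induction hypothesis, and apply it
after player 2 accepts a particular offer. Their conclusion is correct, but it
needs a further argument, because the remaining game is not PA\&C with $u_2$
replaced by $u_2-p_1$: a later rejection can still cancel $p_1$. For example, let
$n=3$, $m=2$, $u_2=(0,0)$, $u_3=(2,0)$ and $p_1=(1,-1)$. With utility $u_2-p_1$,
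player 2 would have marginal contribution $-1$. Yet after accepting she can obtain
$0$ by offering $p_2=(1,-1)$, which player 3 rejects. The variable $d_i$ covers
such plays without a case distinction.

\paragraph{Existence.}
Since $P$ is infinite, a proposer may have no best move if her followers break ties
against her, and this must be ruled out after every history. The original proof
breaks ties toward the desired efficient alternative and leaves play off the path
implicit. Claim~2 supplies an equilibrium in every subgame without writing down a
tie-breaking rule.

\paragraph{Timing.}
We treat an answer and the ensuing proposal as one move, as in the strategy spaces
of \citet{FKNR}. If they are two consecutive decision nodes, the proof needs one
addition: in Claim~2, player $i<n$ must also have a best proposal after the unused
answer $c\ne\bar d$. Let $a'$ maximize $U_i-c\,p_{i-1}$, with value $M'$, and
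construct $p^0$ for $a'$. After $(c,p^0)$, prescribe an SPE with response $(1,a')$,
which gives player $i$ the payoff $M'-V_{i+1}$. After the answer $c$, any proposal
that leads to $d_{i+1}=1$ gives her at most this amount, and any other gives her
one of the finitely many values $u_i(a)$. A best proposal therefore exists.

\section{Relationship with the Shapley Value}\label{sec:TU}

We now recover Theorems~3 and~4 of \citet{FKNR}, in which the order of play is
drawn at random or determined by bidding. The relevant transferable utility game is
$v(S)=\max_{a}\sum_{i\in S}u_i(a)$ for $S\subseteq N$.

\begin{definition}[Shapley value: \citealp{Shapley}]
For $i\in S\subseteq N$, order $S$ uniformly at random and let $T$ be the set of
players after $i$. The Shapley value $\phi_i(S)$ of $v$ restricted to $S$ is the
expectation of $v(T\cup\{i\})-v(T)$.
\end{definition}

Summing along each order, and conditioning on who comes first, give respectively
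\begin{equation}\label{eq:shapley}
\sum_{i\in S}\phi_i(S)=v(S),\qquad
|S|\,\phi_i(S)=v(S)-v(S\setminus\{i\})+\sum_{k\in S\setminus\{i\}}\phi_i(S\setminus\{k\}).
\end{equation}

\subsection{Randomized Price, Accept and Choose}

\begin{cor}[\citealp{FKNR}]
If the order is drawn uniformly at random and announced before PA\&C is played,
every SPE gives player $i$ the expected payoff $\phi_i(N)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, she earns $v(T\cup\{i\})-v(T)$ when her set of followers
is $T$.
\end{proof}

\subsection{Bid, Price, Accept and Choose}

In Bid-PA\&C, positions are filled from first to last. While the set $S$ of
unplaced players has at least two members, each $i\in S$ simultaneously demands an
amount $b_i^j\in\mathbb R$ from every other $j\in S$. Her net bid is
$B_i=\sum_{j\in S\setminus\{i\}}(b_i^j-b_j^i)$, so net bids sum to zero. A player
$k$ with the lowest net bid wins, ties being broken at random. She collects her
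demands and takes the earliest vacant position. The last remaining player takes the
last position, and PA\&C is played in the resulting order.

\begin{thm}[\citealp{FKNR}]
Bid-PA\&C has an SPE, and on every path of every SPE each player $i$ obtains
$\phi_i(N)$.
\end{thm}

\begin{proof}
We show by induction on $|S|$ that any subgame starting when $S$ is the set of
unplaced players has an SPE, and that every equilibrium path gives each $i\in S$
the payoff $\phi_i(S)$, apart from sunk payments. For $|S|=1$ this follows from
Theorem~\ref{thm:main}. Let $|S|\ge2$, with all indices ranging over $S$. If $k$
wins at the bid profile $b$, Theorem~\ref{thm:main} and the induction hypothesis
show that continuation equilibria exist and all yield the payoffs
\[
g_k^k(b)=v(S)-v(S\setminus\{k\})+\sum_{j\ne k}b_k^j,
\qquad
g_i^k(b)=\phi_i(S\setminus\{k\})-b_k^i\quad(i\ne k).
\]
It remains to solve the one-round game with these payoffs. By \eqref{eq:shapley},
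\begin{equation}\label{eq:sums}
\sum_i g_i^k(b)=v(S),\qquad \sum_k g_i^k(b)=|S|\,\phi_i(S)+B_i .
\end{equation}

\textbf{Step 1: Payoffs.}
Let $b$ be an equilibrium, with expected payoffs $w_i$. Suppose that $b'$ differs
from $b$ at most in the bids of player $i$, and that $k$ has a lowest net bid at
$b'$. From $b'$, player $i$ can make $k$ the sole winner by an arbitrarily small
change: she raises her demand on $k$ if $k\ne i$, and lowers all her demands if
$k=i$. Hence $w_i\ge g_i^k(b')$.

We apply this twice. Taking $b'=b$ gives $w_i\ge g_i^k(b)$ for every possible
winner $k$. Next, let player $i$ add $B_j$ to each demand $b_i^j$. All net bids
become zero, so averaging over $k\in S$ and using \eqref{eq:sums} gives
$w_i\ge\phi_i(S)$. The vectors $w$, $g^k(b)$ and $\phi(S)$ each sum to $v(S)$, so
they coincide for every possible winner $k$.

\textbf{Step 2: Existence.}
Let $b_k^i=\phi_i(S\setminus\{k\})-\phi_i(S)$. Then $g_i^k(b)=\phi_i(S)$ for
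$i\ne k$. The first identity in \eqref{eq:sums} extends this to $i=k$, and the
second then shows that all net bids are zero. A deviator who loses still receives
her Shapley value. A deviator who wins has a net bid of at most zero, so she has
not raised her total demand and does not gain.
\end{proof}

This argument needs neither a two-player case, nor the balanced contributions
property of \citet{Myerson}, nor a preliminary proof that net bids vanish in every
equilibrium.

\section{Conclusion}\label{sec:conclusion}

Under PA\&C, a player's followers respond to her offer like one agent who is free
to refuse it. She must leave them what they could obtain alone, and she need not
leave them more, so she keeps her marginal contribution. The proof uses nothing
about $P$ except that it contains the vectors $p^\varepsilon$.
Theorem~\ref{thm:main} therefore holds for any larger set of prices, including all
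of $\mathbb R^{\mathcal A}$: once offers can be rejected, prices need not be
balanced.

\begin{thebibliography}{9}

\bibitem[Echenique and N\'u\~nez(2025)]{EN}
F.~Echenique and M.~N\'u\~nez.
Price and choose.
\emph{American Economic Journal: Microeconomics}, 17, 2025. arXiv:2212.05650.

\bibitem[Funaki et~al.(2026)]{FKNR}
Y.~Funaki, Y.~Koriyama, M.~N\'u\~nez and G.~Rostagno.
Sequential pricing mechanisms for surplus division.
arXiv:2609.02773, 2026.

\bibitem[Moore and Repullo(1988)]{MR}
J.~Moore and R.~Repullo.
Subgame perfect implementation.
\emph{Econometrica}, 56:1191--1220, 1988.

\bibitem[Myerson(1980)]{Myerson}
R.~B. Myerson.
Conference structures and fair allocation rules.
\emph{International Journal of Game Theory}, 9:169--182, 1980.

\bibitem[P\'erez-Castrillo and Wettstein(2001)]{PW01}
D.~P\'erez-Castrillo and D.~Wettstein.
Bidding for the surplus: A non-cooperative approach to the Shapley value.
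\emph{Journal of Economic Theory}, 100:274--294, 2001.

\bibitem[P\'erez-Castrillo and Wettstein(2002)]{PW02}
D.~P\'erez-Castrillo and D.~Wettstein.
Choosing wisely: A multibidding approach.
\emph{American Economic Review}, 92:1577--1587, 2002.

\bibitem[Shapley(1953)]{Shapley}
L.~S. Shapley.
A value for $n$-person games.
In H.~W. Kuhn and A.~W. Tucker, editors, \emph{Contributions to the Theory of
Games II}, pages 307--317. Princeton University Press, 1953.

\end{thebibliography}
\end{document}
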